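\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\slt}{\operatorname{sl}_2}

\begin{document}

\begin{center}
{\LARGE Integrable isotropic spin chains and Jacobi polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine, for every spin, the $\slt$--invariant nearest neighbour Hamiltonians that satisfy Reshetikhin's integrability condition, and with them all regular $\slt$--invariant solutions of the Yang--Baxter equation. There are four series and one exceptional solution of spin $3$, as suggested by the computations of Kennedy and of Batchelor and Yung. The proof takes place on the space of quasi--primary vectors, which has a basis of Jacobi polynomials. It also gives the classification for the discrete series of $\slt$, for symmetric powers of $\C^d$ and, for generic $q$, for $U_q(\slt)$.
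\end{abstract}

\section{Introduction: the problem and the method}

Solutions of the Yang--Baxter equation that commute with $\slt$ describe exactly solvable quantum magnets with full rotational symmetry. Several series of them have been known since the 1980s. In this paper we prove that the known list is complete.

Throughout, $\nu$ is either a negative integer $-N$ or a positive real number; in the second case we put $N=\infty$. Let $V$ be the space of complex polynomials in $z$ of degree at most $N$, with $\slt$ acting by
$$
L_1=\frac{d}{dz},\qquad L_0=z\frac{d}{dz}+\frac\nu2,\qquad L_{-1}=z^2\frac{d}{dz}+\nu z .
$$
For finite $N$ this is the irreducible module of spin $N/2$, and for $\nu>0$ it is an irreducible Verma module. We view $V^{\otimes r}$ as a space of polynomials in $z_1,\dots,z_r$.

The module $V\otimes V$ is the direct sum of the pairwise non isomorphic irreducible submodules generated by $(z_1-z_2)^k$, $0\le k\le N$. Let $P_k$ be the corresponding projections, so that the flip is $\Pi=\sum_k(-1)^kP_k$. A \emph{Hamiltonian} is an operator $H=\sum_kh_kP_k$, and $h_k\in\C$ is its eigenvalue at \emph{level} $k$. We call $H$ a \emph{solution} if it satisfies \emph{Reshetikhin's condition}
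\begin{equation}\label{resh}
[H_{12}+H_{23},[H_{12},H_{23}]]=X_{23}-X_{12}
\end{equation}
on $V^{\otimes3}$, for some $X=\sum_k\chi_kP_k$. For finite $N$ nothing is gained by allowing an arbitrary $X$, since $X$ can be averaged over $SU(2)$. The Hamiltonians $H$ and $aH+b$, $a\ne0$, are called \emph{equivalent}. If one is a solution, so is the other.

A \emph{regular $R$--matrix} is a power series $R(u)=1+uH+\cdots$, with $\slt$--invariant coefficients, such that
$$
R_{12}(u)R_{23}(u+v)R_{12}(v)=R_{23}(v)R_{12}(u+v)R_{23}(u).
$$
The following fact is well known \cite{KS,Ke}.

\begin{lemma}\label{rmat}
The linear term $H$ of a regular $R$--matrix is a solution, and it determines $R(u)$ up to a scalar factor.
\end{lemma}

\begin{proof}
Normalize $R(u)=1+uH+u^2H^{(2)}+u^3H^{(3)}+\cdots$ so that it equals $1$ at level $0$. Differentiation at $v=0$ gives
$$
R_{12}R_{23}'-R_{12}'R_{23}=H_{23}R_{12}R_{23}-R_{12}R_{23}H_{12}.
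$$
For $r\ge2$, the coefficient of $u^{r-1}$ expresses $H^{(r)}_{23}-H^{(r)}_{12}$ through lower coefficients, and thus determines $H^{(r)}$. For $r=2$ it gives $H^{(2)}=H^2/2$. For $r=3$ it gives \eqref{resh} with $X=6H^{(3)}-H^3$.
\end{proof}

Each of the following Hamiltonians is known to be equivalent to the linear term of a regular $R$--matrix:
\begin{enumerate}
\item[(I)] $H=\Pi$, from Yang's $R$--matrix $1+u\Pi$;
\item[(II)] $h_k=-2\sum_{i=0}^{k-1}(\nu+i)^{-1}$, from the $R$--matrix with eigenvalues $\prod_{i=0}^{k-1}\frac{\nu+i-u}{\nu+i+u}$ \cite{KRS};
\item[(III)] $N<\infty$ and $H=P_N$, the Temperley--Lieb chain \cite{BB};
\item[(IV)] $N<\infty$ and $H=\Pi+\frac{2(N+1)}{2-(-1)^N(N+1)}P_N$, which has orthogonal or symplectic symmetry \cite{ZZ,Re};
\item[(V)] $N=6$ and $H=\Pi+\frac32P_3-\frac73P_6$, which has $G_2$ symmetry \cite{Og,Ke}.
\end{enumerate}

Kennedy \cite{Ke} showed that there are no other regular $R$--matrices of spin at most $6$, and Batchelor and Yung \cite{BY} carried the search up to spin $27/2$. Bytsko \cite{B1,B2} restricted the Yang--Baxter equation to subspaces of given total spin. In this way he obtained, for arbitrary spin, restrictions on the first eigenvalues of $R(u)$, and he explained the origin of (V). More recently, Shiraishi and Yamaguchi \cite{SY} showed that \eqref{resh} decides whether an isotropic chain has local conserved quantities; their explicit classification again stops at spin $27/2$. To our knowledge, the completeness of the list for arbitrary spin has remained open. We prove it in Theorem \ref{main}, assuming only \eqref{resh}.

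Our method is the one used by De Sole and Kac \cite{DK} to classify subalgebras of the conformal algebra $\operatorname{gc}_N$. They pass to the space of quasi--primary elements, identify its basis with Jacobi polynomials, and compute a few extreme structure constants. The non vanishing of these constants leaves no freedom, except at special values of a parameter. Here the \emph{reduced space} is
$$
W=\ker L_1\subset V^{\otimes3},\qquad W=\bigoplus_{n\ge0}W_n,
$$
graded by the degree of polynomials. Since $V^{\otimes3}$ is a direct sum of irreducible modules generated by vectors of $W$, an identity between invariant operators holds if and only if it holds on every $W_n$. Only the levels $k\le n$ act on $W_n$, so \eqref{resh} can be solved one level at a time. For instance, (II) is an $R$--matrix for $\nu>0$ because on $W_n$ the Yang--Baxter equation is rational in $\nu$ and holds for all integers $\nu\le-n$.

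Section 2 describes $W_n$, and Section 3 contains the classification. Lemmas \ref{first}--\ref{three} are close in spirit to the analysis of the Yang--Baxter equation in \cite{B2}. Section 4 treats $\operatorname{sl}_d$ and $U_q(\slt)$.

\section{Structure of the reduced space}

\subsection{A basis of Jacobi polynomials}

Put $x=z_1-z_2$ and $y=z_2-z_3$. For $n\le N$, the space $W_n$ consists of all homogeneous polynomials of degree $n$ in $x,y$. The transpositions $\tau=(12)$, $\rho=(23)$, $\sigma=(13)$ act by the substitutions
$$
\tau:(x,y)\mapsto(-x,x+y),\quad \rho:(x,y)\mapsto(x+y,-y),\quad \sigma:(x,y)\mapsto(-y,-x).
$$
For every Hamiltonian, $H_{23}=\sigma H_{12}\sigma$.

Up to an additive constant, the Casimir operator of the first two factors is
$$
C=-x^2\partial_{z_1}\partial_{z_2}+\nu x(\partial_{z_1}-\partial_{z_2}).
$$
Its eigenvalue at level $k$ is $\theta_k=k(k+2\nu-1)$, and
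\begin{equation}\label{bidiag}
C\,x^iy^{n-i}=\theta_i\,x^iy^{n-i}-(n-i)(i+\nu)\,x^{i+1}y^{n-i-1}.
\end{equation}
This is the split form of a Leonard pair \cite{Te}. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{lemma}\label{basis}
Let $k\le n\le N$. On $W_n$ one has $(P_k)_{12}f=\varphi_k(f)u_k$, where
\begin{align}
u_k&=\sum_{l=0}^{n-k}\binom{n-k}{l}\frac{(k+\nu)_l}{(2k+2\nu)_l}\,x^{k+l}y^{n-k-l},\label{uk}\\
\varphi_k(x^iy^{n-i})&=(-1)^{k-i}\binom{n-i}{k-i}\frac{(i+\nu)_{k-i}}{(k+i+2\nu-1)_{k-i}}\quad\text{for } i\le k,\label{phik}
\end{align}
and $\varphi_k(x^iy^{n-i})=0$ for $i>k$. The same holds for $N=4$, $n=5$, $k=3$.
\end{lemma}

\begin{proof}
We have $\theta_k-\theta_i=(k-i)(k+i+2\nu-1)$, so in all these cases $\theta_k$ is a simple eigenvalue of \eqref{bidiag}. The two--term recursions for its right and left eigenvectors give \eqref{uk} and \eqref{phik}, and $\varphi_k(u_k)=1$. In the last case $u_3=x^3y(x+y)$ has degree at most $4$ in each $z_i$, so it lies in $W_5$.
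\end{proof}

Up to a constant factor, $u_k$ is $x^ky^{n-k}$ times the Jacobi polynomial $P^{(2k+2\nu-1,\,-n-\nu)}_{n-k}(1+2x/y)$.

\subsection{Structure constants}

The operators $L_1$ and $L_{-1}$ are adjoint for the symmetric bilinear form $(z^a,z^b)=\delta_{ab}\,a!/(\nu)_a$. For the induced form on $V^{\otimes3}$, Hamiltonians are self--adjoint and permutations are orthogonal. This form is definite on the real polynomials in $W_n$, and we change its sign, if necessary, to make it positive. Transposes are taken with respect to it.

Let $\bar u_k$ be the unit vector proportional to $u_k$, and put
$$
\Gamma^n_{kl}=(\bar u_k,\sigma\bar u_l),\qquad \gamma_n=\frac{(\nu)_n}{(n+2\nu-1)_n}>0\quad(n\le N).
$$
The real symmetric matrix $\Gamma^n$ consists of $6j$--symbols. We need only a few of them.

\begin{lemma}\label{const}
{\bfseries (i)} For $k\le n\le N$ one has $\Gamma^n_{kn}\ne0$ and $\Gamma^n_{nn}=\gamma_n$.

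\noindent{\bfseries (ii)} For $2\le m<N$ one has $\Gamma^{m+1}_{mm}>\gamma_m$.

\noindent{\bfseries (iii)} For $N\ge4$ one has $\Gamma^5_{33}\ne\frac12$, and $\Gamma^5_{33}=\gamma_3$ only if $N=6$.

\noindent{\bfseries (iv)} For $N\ge5$ one has $\Gamma^5_{33}+\gamma_5\ne\gamma_3+\frac12$.
\end{lemma}

\begin{proof}
The number $\Gamma^n_{kl}$ is a non zero multiple of $\varphi_k(\sigma u_l)$, and equals it if $k=l$. Since $\sigma u_n=(-1)^ny^n$, we get $\varphi_k(\sigma u_n)=(-1)^{n-k}\binom nk\gamma_k$. This proves (i).

For $n=m+1$ we have $u_m=x^m(y+x/2)$, hence
$$
\Gamma^{m+1}_{mm}=\gamma_m\Big(\frac{m(m+2\nu-1)}{\nu}-\frac{m+1}2\Big)
=\gamma_m+\gamma_m(m-1)\Big(\frac32+\frac m\nu\Big).
$$
As $m/\nu>-1$, (ii) follows.

For $n=5$ we have $u_3=x^3(y^2+xy+bx^2)$ with $b=\frac{\nu+4}{2(2\nu+7)}$. Also $\gamma_3=\frac{\nu}{4(2\nu+3)}$ and $\gamma_5=\frac{\nu(\nu+1)}{8(2\nu+5)(2\nu+7)}$. By \eqref{phik},
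$$
\Gamma^5_{33}=\frac32-\frac{3(\nu+1)}{2\nu+3}+10b\gamma_3=\frac{5\nu^2+32\nu+42}{4(2\nu+3)(2\nu+7)}.
$$
Claims (iii) and (iv) now follow from
\begin{gather*}
\Gamma^5_{33}-\gamma_3=\frac{(\nu+6)(3\nu+7)}{4(2\nu+3)(2\nu+7)},\qquad
\Gamma^5_{33}-\frac12=\frac{-\nu(3\nu+8)}{4(2\nu+3)(2\nu+7)},\\
\Gamma^5_{33}+\gamma_5-\gamma_3-\frac12=\frac{-3\nu(3\nu+7)}{8(2\nu+3)(2\nu+5)}.\qedhere
\end{gather*}
\end{proof}

\subsection{The symbol of a Hamiltonian}

Regard $h_k$ as the value at $\theta_k$ of a function $h$, so that $H_{12}=h(C)$, and let $h[\theta_i,\dots,\theta_j]$ denote its divided differences. Since \eqref{bidiag} is bidiagonal, the $(j,i)$ entry of $h(C)$ is $h[\theta_i,\dots,\theta_j]$ times the product of the subdiagonal entries of $C$ between $i$ and $j$. In particular, for $n\le N$,
\begin{equation}\label{symbol}
H_{12}\,y^n=\sum_{j=0}^n\binom njc_j\,x^jy^{n-j},\qquad c_j=(-1)^jj!\,(\nu)_j\,h[\theta_0,\dots,\theta_j].
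\end{equation}
We call $(c_j)$ the \emph{symbol} of $H$. Newton's interpolation formula inverts this triangular relation:
\begin{equation}\label{newton}
h_k=\sum_{j=0}^k\frac{(-k)_j(k+2\nu-1)_j}{j!\,(\nu)_j}\,c_j .
\end{equation}
The coefficients here are again those of a Jacobi polynomial, namely ${}_2F_1(-k,k+2\nu-1;\nu;\,\cdot\,)$.

\begin{lemma}\label{symbols}
The symbol of {\upshape(II)} is $c_0=0$, $c_j=(j-1)!/(\nu)_j$. The symbol of {\upshape(V)} has $(c_1,c_2,c_3,c_4)=(1,1,\frac34,\frac12)$.
\end{lemma}

\begin{proof}
With the first sequence, \eqref{newton} gives $h_0=0$ and
$$
h_{k+1}-h_k=-\frac{2(k+\nu)}{\nu^2}\;{}_3F_2(-k,k+2\nu,1;\nu+1,\nu+1;1).
$$
By the Pfaff--Saalsch\"utz formula the last factor is $\nu^2/(k+\nu)^2$, so the difference is $-2/(k+\nu)$, as required. For (V), insert $\nu=-6$ and $(h_0,\dots,h_4)=(1,-1,1,\frac12,1)$ in \eqref{newton}.
\end{proof}

\section{Solutions of Reshetikhin's condition}

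We write $A=H_{12}$, $B=H_{23}$ and $F(A,B)=A^2B+BA^2-2ABA$. The left side of \eqref{resh} is then $F(A,B)-F(B,A)$.

\subsection{Uniqueness of continuation}

\begin{lemma}\label{cont}
Let $H^0$ and $H$ be solutions that agree at all levels below $n$, where $1\le n\le N$.

\noindent{\bfseries (i)} After adding a constant to $X$, the operators $X^0$ and $X$ agree at all levels below $n$.

\noindent{\bfseries (ii)} If $h_n\ne h^0_n$, then the symbol of $H^0$ satisfies $c_j=\pm c_{n-j}$ for $0<j<n$.
\end{lemma}

\begin{proof}
Arrange $\chi_0=\chi_0^0$. If $X$ and $X^0$ agree below level $k$, where $0<k<n$, then \eqref{resh} on $W_k$ gives $(\chi_k-\chi^0_k)((P_k)_{23}-(P_k)_{12})=0$. These two projections have the different images $\C y^k$ and $\C x^k$. This proves (i).

For (ii) we work on $W_n$. Put $t=h_n-h_n^0$, $v=\bar u_n$ and $w=\sigma v$, so that $A=A^0+tvv^t$ and $B=B^0+tww^t$. Let $\psi$ be orthogonal to $v$ and $w$. As $v$ is an eigenvector of $A^0$, we have $A\psi=A^0\psi$ and $A^2\psi=(A^0)^2\psi$, and likewise for $B$. Hence
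$$
\big(\psi,(F(A,B)-F(A^0,B^0))\psi\big)=-2t\,(\psi,A^0w)^2 .
$$
The same holds with $A,w$ replaced by $B,v$. By (i), the right sides of \eqref{resh} for $H$ and $H^0$ agree on $\psi$. Therefore $(\psi,A^0w)^2=(\psi,B^0v)^2$ for all such $\psi$. Since $B^0v=\sigma A^0w$, this means
\begin{equation}\label{pal}
A^0y^n\equiv\pm\,\sigma A^0y^n\pmod{\C x^n+\C y^n}.
\end{equation}
Now use \eqref{symbol}.
\end{proof}

\begin{lemma}\label{rigid}
A solution that agrees with {\upshape(II)} at levels $0,1,2$ is equal to {\upshape(II)}. For $N=6$, a solution that agrees with {\upshape(V)} at levels $0,\dots,3$ is equal to {\upshape(V)}.
\end{lemma}

\begin{proof}
Apply Lemmas \ref{cont} and \ref{symbols} at the first level $n$ of disagreement. For (II) and $3\le n\le N$, the ratio $|c_{n-1}/c_1|=(n-2)!/|(\nu+1)_{n-2}|$ is less than $1$. This is clear for $\nu>0$, and for $\nu=-N$ the ratio is $1/\binom{N-1}{n-2}$. For (V), the cases $n=4,5,6$ are excluded by $|c_1|\ne|c_3|$, $|c_1|\ne|c_4|$ and $|c_2|\ne|c_4|$ respectively.
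\end{proof}

\subsection{Perturbations of $0$ and of $\Pi$}

Let $\beta\in\{0,1\}$. Then $\beta\Pi$ is a solution, with $X=2\beta\Pi$. In this subsection $H$ is a solution of the form
$$
H=\beta\Pi+\sum_{k\ge m}t_kP_k,\qquad t:=t_m\ne0,\qquad m\ge1+\beta .
$$
By Lemma \ref{cont}(i) we may write $X=2\beta H+\sum_{k\ge m}\xi_kP_k$.

Fix $n$, and let $I$ be the set of levels $k\ge m$ that occur in $W_n$. Levels with $t_k=\xi_k=0$ may be omitted from $I$. Let $\iota:\C^I\to W_n$ have the columns $\bar u_k$, and put $\kappa=\sigma\iota$ and $\mu=\rho\iota$. Introduce the $I\times I$ matrices
$$
\Gamma=(\Gamma^n_{kl}),\quad S=\operatorname{diag}((-1)^k),\quad D=\operatorname{diag}(t_k),\quad \Xi=\operatorname{diag}(\xi_k),\quad M=D^2+2\beta SD .
$$
For an operator $G$ we write $G^+=G+G^t$.

\begin{lemma}
On $W_n$, condition \eqref{resh} reads
\begin{equation}\label{block}
\big((\iota Z-\kappa ZS)\mu^t+\iota Y\kappa^t\big)^++\iota Q\iota^t-\kappa Q\kappa^t=0,
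\end{equation}
where
\begin{gather*}
Z=\beta(M-2D\Gamma DS),\qquad Y=M\Gamma D-D\Gamma M,\\
Q=\Xi-2T,\qquad T=\beta DS\Gamma SD+D\Gamma D\Gamma D.
\end{gather*}
\end{lemma}

\begin{proof}
We have $A=\beta\tau+\iota D\iota^t$ and $B=\beta\rho+\kappa D\kappa^t$. From $\tau\iota=\iota S$ and $\sigma=\tau\rho\tau=\rho\tau\rho$ we get
$$
\tau\kappa=\mu S,\quad \tau\mu=\kappa S,\quad \sigma\mu=\mu S,\quad \iota^t\kappa=\Gamma,\quad \iota^t\mu=S\Gamma S .
$$
Thus $A^2=\beta+\iota M\iota^t$, and
\begin{align*}
A^2B&=\beta B+\beta\,\iota M\mu^t+\iota M\Gamma D\kappa^t,\\
ABA&=\beta\big(\sigma+\mu D\mu^t+(\iota DS\kappa^t)^+\big)+\beta(\iota D\Gamma DS\mu^t)^++\iota T\iota^t .
\end{align*}
The first bracket in $ABA$ commutes with $\sigma$. It remains to substitute in $F(A,B)-\sigma F(A,B)\sigma$, where $F(A,B)=(A^2B)^+-2ABA$.
\end{proof}

If the columns of $\iota,\kappa,\mu$ are linearly independent, then \eqref{block} gives $Z=Y=Q=0$. For $\beta=0$ the independence of the columns of $\iota,\kappa$ is enough.

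\begin{lemma}\label{first}
One has $\xi_m=2t^2\gamma_m(\beta+t\gamma_m)$. If $\beta=1$, then
\begin{equation}\label{tm}
t\,\big(2\gamma_m-(-1)^m\big)=2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $n=m$. The columns of $\iota,\kappa,\mu$ are multiples of $x^m$, $y^m$, $(x+y)^m$. The first two are independent, and so are all three if $m\ge2$. The claims are the equations $Q=0$ and $Z=0$.
\end{proof}

It follows from \eqref{tm} that, for $\beta=1$ and any $n$ with $m\in I$,
\begin{equation}\label{zmm}
Z_{mm}=2(-1)^mt^2(\gamma_m-\Gamma^n_{mm}).
\end{equation}

\begin{lemma}\label{second}
If $\beta=0$ and $m\ge2$, or if $\beta=1$ and $m\ge4$, then $m=N$.
\end{lemma}

\begin{proof}
Suppose $m<N$ and take $n=m+1$. The images of $\iota,\kappa,\mu$ consist of the multiples of $x^m$, $y^m$, $(x+y)^m$ by linear forms. The first two images intersect trivially, since $m\ge2$.

Let $\beta=0$. The equation $Y=0$ gives $t\,t_{n}(t-t_{n})\Gamma_{mn}=0$, so $t_n\in\{0,t\}$ by Lemma \ref{const}(i). The equation $Q_{mm}=0$ gives
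$$
t\gamma_m^2=t\,\Gamma_{mm}^2+t_n\Gamma_{mn}^2 .
$$
Hence $\gamma_m^2\ge\Gamma_{mm}^2$, which contradicts Lemma \ref{const}(ii).

Let $\beta=1$ and $m\ge4$. If $(x+y)^m(ax+by)$ lies in the sum of the first two images, then $a\binom m{j-1}+b\binom mj=0$ for $j=2,3$. This forces $a=b=0$. So all six columns are independent and $Z=0$. By \eqref{zmm}, this contradicts Lemma \ref{const}(ii).
\end{proof}

For $m=3$ the six columns are dependent, and one more step is needed.

\begin{lemma}\label{three}
If $\beta=1$ and $m=3<N$, then $N=6$.
\end{lemma}

\begin{proof}
First take $n=4$ and $I=\{3,4\}$. The columns of $\iota,\kappa$ are independent, and we denote their span by $U$. For $u_3=x^3(y+x/2)$ one has $\rho u_3=u_3-\sigma u_3\in U$, while $\rho u_4=(x+y)^4\notin U$. Apply \eqref{block} to a vector orthogonal to $U$ but not to $\rho u_4$. The result is that the second column of $Z$ vanishes. Since $Z_{34}=-2t\,t_4\Gamma_{34}$, we get $t_4=0$.

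Now all terms of \eqref{block} are built from $u_3$ and $\sigma u_3$, except those containing $\xi_4$. Hence $\xi_4=0$ too, and level $4$ can be omitted from $I$.

Next take $n=5$. If $N=4$, then $I=\{3\}$, and the columns of $\iota,\kappa,\mu$ are multiples of $xy(x+y)$ by $x^2$, $y^2$, $(x+y)^2$. They are independent, so $Z=0$. This contradicts \eqref{zmm} and Lemma \ref{const}(iii).

Let $N\ge5$. Then $I=\{3,5\}$ and $S=-1$, so $Z$ is symmetric. The columns of $\iota,\kappa$ form a basis of
$$
U=\operatorname{span}\{x^5,\ x^3y(x+y),\ y^5,\ xy^3(x+y)\}.
$$
We have $\rho u_5=(x+y)^5\notin U$, because every element of $U$ has equal coefficients at $x^4y$ and $x^3y^2$. On the other hand, $f=2x^5+5x^3y(x+y)$ satisfies $\rho f=f-\sigma f$. Writing $f=\iota v$ with $v\in\mathbb R^2$, we have
\begin{equation}\label{rel}
\mu v=(\iota-\kappa)v .
\end{equation}
Applying \eqref{block} to $U^\perp$ shows that $Z$ vanishes on $v^\perp$, so $Z$ is a multiple of $vv^t$. By \eqref{rel} we then have $Z\mu^t=Z(\iota-\kappa)^t$, and \eqref{block} becomes
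$$
Y=0,\qquad 2Z+Q=0 .
$$
Since $Y_{35}=t\,t_5(t-t_5)\Gamma_{35}$, either $t_5=t$ or $t_5=0$.

If $t_5=t$, then $Z=2t^2(\Gamma-\gamma_3)$ by \eqref{tm}, so $\gamma_3$ is an eigenvalue of $\Gamma$. Applying $\iota^t$ to \eqref{rel} shows that $\frac12$ is an eigenvalue too, and $\gamma_3\ne\frac12$ because $\nu\ne-2$. Hence the trace of $\Gamma$ is $\gamma_3+\frac12$, contrary to Lemma \ref{const}(iv).

So $t_5=0$. Using Lemma \ref{first} and \eqref{zmm}, we find
\begin{align*}
0=(2Z+Q)_{33}&=2t^2(\Gamma_{33}-\gamma_3)\big(1-t(\Gamma_{33}+\gamma_3)\big)\\
&=2t^3(\Gamma_{33}-\gamma_3)\big(\tfrac12-\Gamma_{33}\big).
\end{align*}
By Lemma \ref{const}(iii), $N=6$.
\end{proof}

\subsection{The classification}

Collecting the preceding lemmas, we arrive at the main result.

\begin{theorem}\label{main}
{\bfseries (i)} For every finite $N$, each non scalar solution of \eqref{resh} is equivalent to one of {\upshape(I)--(V)}. Up to equivalence there is thus one such solution of spin $\frac12$, three of spin $1$, five of spin $3$, and four of every other spin.

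\noindent{\bfseries (ii)} For $\nu>0$, each non scalar solution is equivalent to {\upshape(I)} or {\upshape(II)}.

\noindent{\bfseries (iii)} Up to a scalar factor and a rescaling of $u$, the non scalar regular $R$--matrices are those attached to these solutions.
\end{theorem}

\begin{proof}
If $h_1=h_0$, we may assume $h_0=0$. Lemma \ref{second} with $\beta=0$ shows that $N$ is finite and $H$ is a multiple of $P_N$.

If $h_1\ne h_0$, we may assume $h_0=1$ and $h_1=-1$. Either $H=\Pi$, or $H$ first differs from $\Pi$ at a level $m\ge2$, where its eigenvalue is determined by \eqref{tm}. There are three cases.
\begin{itemize}
\item If $m=N$, then $\gamma_N=1/(N+1)$ and $H$ is (IV).
\item Let $m=2$. The solution (II), normalized in the same way, also first differs from $\Pi$ at level $2$, because its $h_2$ and $h_0$ are different. So it agrees with $H$ up to level $2$, and hence everywhere by Lemma \ref{rigid}.
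\item If $3\le m<N$, then $m=3$ and $N=6$ by Lemmas \ref{second} and \ref{three}. Now \eqref{tm} gives $t=\frac32$, and $H$ is (V) by Lemma \ref{rigid}.
\end{itemize}
The number of classes is read off from these cases. Part (iii) follows from Lemma \ref{rmat}.
\end{proof}

\begin{remark}
Combined with the dichotomy of \cite{SY}, part (i) says that a Hermitian isotropic nearest neighbour chain of any spin which is not in the list has no non trivial local conserved quantity.
\end{remark}

\section{Generalization to $\operatorname{sl}_d$ and to $U_q(\slt)$}

From now on $N$ is finite and $\nu=-N$.

\subsection{Symmetric powers of $\C^d$}

The tensor square of $S^N\C^d$ is the sum of the irreducible $\operatorname{sl}_d$--modules with diagrams $(2N-k,k)$, $0\le k\le N$. So invariant Hamiltonians again have the form $\sum_kh_kP_k$. The sequences (I) and (II) give solutions for every $d$ \cite{KRS}.

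\begin{theorem}
For $d\ge3$, each non scalar $\operatorname{sl}_d$--invariant solution of \eqref{resh} on $S^N\C^d$ is equivalent to {\upshape(I)} or {\upshape(II)}.
\end{theorem}

\begin{proof}
We may assume $N\ge2$. Realize the tensor cube as the polynomials in $\zeta_1,\zeta_2,\zeta_3\in\C^d$ that are homogeneous of degree $N$ in each vector. By $(GL_d,GL_2)$ duality, $(P_k)_{12}$ is the projection onto the isotypic component of the $(2N-2k+1)$--dimensional representation of the group $SL_2$ acting on the pair $(\zeta_1,\zeta_2)$. The same holds for $(P_k)_{23}$.

Restricting to polynomials in the first two coordinates, we see that $(h_k),(\chi_k)$ is a solution of spin $N/2$. Multiplication by the determinant of the first three coordinates of $\zeta_1,\zeta_2,\zeta_3$ commutes with both groups $SL_2$. Hence the shifted sequences $(h_{k+1}),(\chi_{k+1})$ form a solution of spin $(N-1)/2$.

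For (III), Lemma \ref{first} then gives two values of $\chi_N-\chi_{N-1}$, namely $2/(N+1)^2$ and $2/N^2$. For (IV) with $N\ge3$, applying \eqref{tm} to $H$ and to the negative of its shift gives $2/(N+1)=-2/N$. For (V), the negative of the shift has $m=2$ and $t=-\frac32$, while \eqref{tm} for $N=5$ requires $t=-\frac92$. All three are impossible. For $N=2$, (IV) is equivalent to (II).
\end{proof}

\subsection{Generic $q$}

Put $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $\{a\}=q^a+q^{-a}$. The algebra $U_q(\slt)$ acts on $V$ by
$$
L_1z^a=[a]z^{a-1},\qquad L_{-1}z^a=[a+\nu]z^{a+1},\qquad Kz^a=q^{a+\nu/2}z^a,
$$
and on tensor products through $\Delta(L_{\pm1})=L_{\pm1}\otimes K+K^{-1}\otimes L_{\pm1}$. Outside a finite set of values of $q$, the projections $P_k$ and the notion of a solution are defined as before. The known solutions are:
\begin{enumerate}
\item[(II$_q$)] $h_k=-\sum_{i=0}^{k-1}\{\nu+i\}/[\nu+i]$ \cite{Ji};
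\item[(III$_q$)] $H=P_N$;
\item[(VI$_q$)] $N=2$ and $(h_0,h_1,h_2)=(\{5\},-\{1\},\{1\})$, the Izergin--Korepin chain \cite{IK}.
\end{enumerate}
For generic $q$, regular $R$--matrices were classified in \cite{B1} for spin at most $\frac32$.

We first describe $W_n$ for $n\le N$. A vector $f\in W_n$ is freely determined by its coefficients $f_i$ at $z_1^iz_3^{n-i}$. On polynomials of degree $j$ in two variables, the Casimir operator is $\theta_j-\Delta(L_{-1})\Delta(L_1)$, where now $\theta_j=[j][j+2\nu-1]$. Using $L_1f=0$ and putting $\omega=q^{n+\nu-1}$, we obtain
\begin{align*}
(C_{12}f)_i&=\theta_if_i+\omega^{-1}[n-i+1][i-1+\nu]f_{i-1},\\
(C_{23}f)_i&=\theta_{n-i}f_i+\omega\,[i+1][n-i-1+\nu]f_{i+1}.
\end{align*}
After rescaling, $W_n$ therefore has a basis $b_0,\dots,b_n$ in which
\begin{equation}\label{qbidiag}
C_{12}b_i=\theta_ib_i-[n-i][i+\nu]\,b_{i+1},\qquad C_{23}=\sigma C_{12}\sigma,
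\end{equation}
where we define $\sigma b_i=(-1)^nb_{n-i}$. At $q=1$ this is \eqref{bidiag}.

For real $q>0$, the $q$--analogue of the form of Section 2.2 is definite on $W_n$, and $C_{12},C_{23}$ are self--adjoint. Such a form is unique up to a scalar, because the eigenvector $b_0$ of $C_{23}$ has a non zero component along every eigenvector of $C_{12}$. Hence $\sigma$ is orthogonal.

Put
$$
\delta_i=h_{i+1}-h_i,\qquad d_i=-\frac{\delta_i}{\{i+\nu\}},\qquad a_i=\frac{[i+\nu+1]d_i-[i+\nu]d_{i+1}}{[2i+2\nu+1]}.
$$
By the rule of Section 2.3, $A=H_{12}$ is lower triangular with $A_{ii}=h_i$ and
\begin{equation}\label{entries}
A_{i+1,i}=[n-i]d_i,\qquad A_{i+2,i}=\frac{[n-i][n-i-1]}{[2]}\,a_i .
\end{equation}
For $n=3$ one also has $A_{30}=([\nu+2]a_0-[\nu]a_1)/[2\nu+2]$. In all cases $B_{ij}=A_{n-i,n-j}$. We denote the left side of \eqref{resh} by $E$.

\begin{lemma}\label{qtwo}
Let $N\ge2$, $h_0=0$ and $h_1\ne0$. For all but finitely many $q$, a solution satisfies one of the equations
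\begin{equation}\label{roots}
d_1=\frac{[\nu]}{[\nu+1]}\,d_0,\qquad d_1=-\frac{2d_0}{\{2\nu+1\}}.
\end{equation}
Moreover $E_{10}=-2[n]d_0^3$ on $W_n$ for $1\le n\le N$, and
\begin{equation}\label{chis}
\chi_1-\chi_0=2h_1d_0^2,\qquad \chi_2-\chi_0=h_2([2]d_0d_1+2a_0^2).
\end{equation}
\end{lemma}

\begin{proof}
The equations \eqref{chis} are the $(0,0)$ entries of \eqref{resh} on $W_1$ and $W_2$. The first of them, together with \eqref{entries} applied to $X$, gives the value of $E_{10}$. On $W_2$, after division by $[2]d_0$, the equation for $E_{10}$ reads
$$
(2a_0-\delta_1)(a_0-\delta_1)=\{2\nu+1\}d_0d_1+2d_0^2 .
$$
This is quadratic in $d_1/d_0$, with a leading coefficient that is non zero at $q=1$. Its roots are \eqref{roots}. For the first, multiply by $[\nu]^2[\nu+1]/d_0^2$ with $d_0=1/[\nu]$ held fixed; both sides become the same multiple of $[3\nu+1]+[\nu+1]$. For the second, $2a_0=\delta_1$ and both sides vanish.
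\end{proof}

\begin{lemma}\label{qthree}
If $N\ge3$ and $q$ is real and sufficiently large, no solution with $h_0=0$ and $h_1\ne0$ satisfies the second equation in \eqref{roots}.
\end{lemma}

\begin{proof}
Suppose that such solutions exist for a sequence $q\to\infty$. Normalize $h_1=-1$, and put $\delta=\delta_2$, $\varepsilon=q^{2-N}$ and $\eta=q^{-2N}$. Both $\varepsilon$ and $\eta$ tend to $0$. We have
$$
d_0\sim q^{-N},\qquad d_1=O(q^{1-3N}),\qquad a_0=\delta_1/2=O(\eta).
$$
By Lemma \ref{qtwo}, on $W_3$,
\begin{equation}\label{target}
E_{10}=O(\varepsilon\eta),\qquad E_{11}=\chi_2-\chi_1\sim2\eta .
\end{equation}
The formulas \eqref{entries} give the following information on $A$.
\begin{itemize}
\item Each $A_{ij}$ is an affine function of $\delta$ with coefficients $O(\varepsilon^{i-j})$, and only the last row depends on $\delta$.
\item $A_{10}=\varepsilon(1+o(1))$ and $A_{32}=-\varepsilon\delta(1+o(1))$.
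\item At $\delta=0$, the entries $A_{21},A_{31},A_{30}$ are $O(\varepsilon\eta)$.
\end{itemize}
Row $1$ of $A$ and of $B$ does not depend on $\delta$. Hence $E_{10}$ and $E_{11}$ have degree at most $2$ in $\delta$. Their monomials correspond to paths of three steps on $\{0,1,2,3\}$, from $0$ to $1$ and from $1$ to $1$ respectively. Separating the shortest paths, we get
\begin{align*}
E_{10}&=-A_{10}\,\delta(1+\delta)+O(\varepsilon^3)(|\delta|+|\delta|^2)+O(\varepsilon\eta),\\
E_{11}&=A_{10}A_{32}(1-\delta)+O(\varepsilon^4)(|\delta|+|\delta|^2)+O(\varepsilon^2\eta).
\end{align*}
The last terms bound the values at $\delta=0$, and are obtained as follows. A path from $0$ to $1$ whose only move is not just $A_{10}$ uses one of $A_{21},A_{31},A_{30},A_{32}$, or one of the equal entries of $B$. A closed path that moves leaves $1$ through $A_{21}$, $A_{31}$ or $B_{01}=A_{32}$, and it has a further off--diagonal step.

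The first estimate and \eqref{target} show that, along a subsequence, either $\delta=O(\eta)$ or $\delta\to-1$. In the first case $E_{11}=o(\eta)$. In the second case $E_{11}\sim2\varepsilon^2=2q^4\eta$. Both contradict \eqref{target}.
\end{proof}

\begin{theorem}
Fix $N\ge2$. For all but finitely many $q\in\C^\times$, each non scalar $U_q(\slt)$--invariant solution of \eqref{resh} is equivalent to {\upshape(II$_q$)}, {\upshape(III$_q$)} or {\upshape(VI$_q$)}.
\end{theorem}

\begin{proof}
Normalize $h_0=0$. For $N=2$, the second equation in \eqref{roots} gives (VI$_q$). By Lemma \ref{qtwo}, a solution outside the list is therefore of one of three types:
\begin{enumerate}
\item[(a)] $h_1=0$, and $H$ is not a multiple of $P_N$;
\item[(b)] after rescaling, $H$ agrees with (II$_q$) up to level $2$, but not at all levels;
\item[(c)] $N\ge3$, $h_1\ne0$, and the second equation in \eqref{roots} holds.
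\end{enumerate}
The equations on $W_n$, $n\le N$, are polynomial in $h_k,\chi_k$, with coefficients rational in $q$. So for each type, the set of $q$ for which they have a solution of this type is constructible, hence finite or cofinite. It suffices to exclude each type on some real interval.

Type (c) is excluded by Lemma \ref{qthree}. For (a) and (b), take $q$ real and close to $1$. The proofs of Lemmas \ref{first} and \ref{second} for $\beta=0$, and of \eqref{pal}, use only the orthogonal involution $\sigma$, the bidiagonal form \eqref{qbidiag}, and the inequalities in Lemma \ref{const}(i), (ii). These inequalities persist by continuity, which excludes (a). For $3\le n\le N$, the congruence \eqref{pal} fails for (II$_q$) at $q=1$, by the proof of Lemma \ref{rigid}. It therefore fails near $q=1$, which excludes (b).
\end{proof}

\begin{remark}
The exceptional set contains $q=1$ when $N\ge3$, by Theorem \ref{main}. We do not determine it; in particular, roots of unity are not covered.
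\end{remark}

\end{document}
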